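\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pg}{\mathsf{pg}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\E}{\mathbb{E}}

\title{Counting Plane Graphs: Lawson Edges and their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{Lawson edges} (the edges that are not locally Delaunay) of a
random triangulation of a set $S$ of $N$ points in the plane, in general position.
We prove a lower bound on their expected number, and deduce that $S$ has fewer than
$6.5^N$ times as many crossing-free straight-edge graphs as triangulations. The
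previous bound was $6.9283^N$, and the base cannot be smaller than
$3+2\sqrt2\approx5.83$.

Lawson edges also lead to a short proof that $S$ has at most $(300/11)^N<27.28^N$
triangulations, which improves the bound $30^N$ of Sharir and Sheffer. Building on
this, we show that $S$ has at most $120.64^N$ crossing-free straight-edge graphs,
$O(53.25^N)$ spanning trees, and $57.72^N$ forests. The previous bases were
$187.53$, $141.07$, and $160.55$.
\end{abstract}

\section{Introduction}

Let $S$ be a labeled set of $N$ points in the plane. A \emph{plane graph} on $S$
has vertex set $S$, and its edges are pairwise non-crossing straight segments. A
\emph{triangulation} is a maximal plane graph. We write $\pg(S)$, $\tr(S)$,
$\st(S)$, and $\fr(S)$ for the numbers of plane graphs, triangulations, plane
spanning trees, and plane forests on $S$. Replacing $S$ by $N$ denotes the maximum
over all $N$-point sets. If $h$ points of $S$ are vertices of the convex hull and
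$n=N-h$ are interior, then each triangulation has $M=3N-h-3$ edges.

Ajtai et al.~\cite{ACNS} proved that all these numbers are singly exponential in
$N$. For triangulations, the base was eventually brought down to $59$ by Santos and
Seidel~\cite{SaSe}, to $43$ by Sharir and Welzl~\cite{SW}, and to $30$ by Sharir
and Sheffer~\cite{SS11}. The other families are usually bounded by comparison with
triangulations. Razen, Snoeyink, and Welzl~\cite{RSW} improved the trivial bound
$\pg(S)/\tr(S)<8^N$ to $O(7.98^N)$. Hoffmann, Schulz, Sharir, Sheffer, T\'oth, and
Welzl~\cite{HSSSTW} reduced it to $6.9283^N$, which gave $\pg(N)<207.85^N$. Sharir
and Sheffer~\cite{SS13} then lowered the latter base to $187.53$, which is still
the record quoted in~\cite{CSSZ}.

\paragraph{Edge flips.}
An interior edge of a triangulation $T$ is \emph{flippable} if the union of its two
triangles is convex. To \emph{flip} it is to exchange it for the other diagonal of
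this quadrilateral. Hurtado, Noy, and Urrutia~\cite{HNU} showed that the number
$\flip(T)$ of flippable edges is at least $N/2-2$. The ratio $6.9283^N$ comes from
the stronger result of~\cite{HSSSTW} that this many edges can be deleted together,
leaving only convex faces. Both results are tight for individual triangulations.
We therefore average over all triangulations of $S$.

\paragraph{Lawson edges.}
An interior edge $ab$ of $T$, with triangles $abc$ and $abd$, is a \emph{Lawson
edge} if $d$ lies inside the circle through $a,b,c$. Let $\ell(T)$ be the number of
Lawson edges of $T$. We rely on the existence and uniqueness of constrained
Delaunay triangulations, in the following form.

\begin{lemma}[\cite{Chew,LL}]\label{le:cdt}
Suppose that no three points of $S$ are collinear and no four are cocircular. For
each plane graph $G$ on $S$ there is exactly one triangulation $D(G)\supseteq G$
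all of whose Lawson edges belong to $G$.
\end{lemma}

Thus $D(G)=T$ exactly when $G$ consists of the Lawson edges of $T$ and some subset
of its other edges. Let $|G|$ be the number of edges of $G$, and put
\[
Z_S(x)=\sum_G x^{|G|},\qquad H_S(t)=\sum_T t^{\ell(T)} .
\]
Throughout, $x>0$ and $0<t<1$ are related by $t=x/(1+x)$. Grouping the graphs by
$D(G)$ gives
\begin{equation}\label{eq:ZH}
Z_S(x)=(1+x)^M H_S(t).
\end{equation}
In particular $\pg(S)=2^MH_S(1/2)$, while $\tr(S)=H_S(1)$. This formula for
$\pg(S)$ is due to Razen and Welzl~\cite{RW}, who used it to count plane graphs
algorithmically.

A \emph{$t$-random graph} is a plane graph $G$ drawn with probability
$x^{|G|}/Z_S(x)$. Then $D(G)=T$ with probability $t^{\ell(T)}/H_S(t)$, and given
this event, the non-Lawson edges of $T$ appear in $G$ independently with
probability $t$. Hence
\begin{equation}\label{eq:lambda}
\lambda_S(t):=\E\,\ell(D(G))=\frac{tH_S'(t)}{H_S(t)},
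\qquad \E|G|=tM+(1-t)\lambda_S(t).
\end{equation}

\paragraph{Our results.}
In Section~\ref{sec:lawson} we prove the following bound.

\begin{lemma}[Lawson edge lemma]\label{le:main}
For every set $S$ of $N\ge3$ points in general position and every $0<t<1$,
\[
\lambda_S(t)\ \ge\ \Big(\frac{3N}{4}-3\Big)\frac{t}{t+\sqrt{1+t^2/4}} .
\]
\end{lemma}

\paragraph{Counting plane graphs: New upper bounds.}
In Section~\ref{sec:apps} we integrate this inequality and obtain
$\pg(S)<6.5^N2^{-h}\,\tr(S)$. We then turn to absolute bounds. The charging schemes
of~\cite{SW,SS11} delete a vertex and spread its charge evenly over all
triangulations of the resulting hole, and Sharir and Sheffer showed that their
scheme cannot reach a base below $28\frac{17}{28}$. We send the entire charge to
the constrained Delaunay triangulation of the hole. The geometry then reduces to
one inequality about binary trees, and the base drops to $300/11$. A weighted form
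of vertex deletion gives the remaining bounds in Table~\ref{ta:bounds}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
\hline\hline
 & \multicolumn{2}{c|}{Number of graphs} & \multicolumn{2}{c}{Ratio to $\tr(S)$}\\
Graph type & Previous & New & Previous & New\\
\hline
Triangulations & $30$ \cite{SS11} & $\mathbf{27.28}$ & & \\
Plane graphs & $187.53$ \cite{SS13} & $\mathbf{120.64}$ & $6.9283$ \cite{HSSSTW} & $\mathbf{6.5}$\\
Spanning trees & $141.07$ \cite{HSSSTW} & $\mathbf{53.25}$ & $4.7022$ \cite{HSSSTW} & $\mathbf{4.42}$\\
Forests & $160.55$ \cite{HSSSTW} & $\mathbf{57.72}$ & $5.3514$ \cite{HSSSTW} & $\mathbf{4.98}$\\
\hline
\end{tabular}
\caption{\small\sf Bases of the exponential upper bounds for $N$ points.}
\label{ta:bounds}
\end{table}

We do not determine the optimal base of $\pg(S)/\tr(S)$. It lies between
$3+2\sqrt2$ and $6.5$, and we conjecture that it equals the lower value.

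\paragraph{Notation.}
All point sets are in general position, meaning that no three points are collinear.
A small perturbation then removes cocircular quadruples without changing any of the
counts, so Lemma~\ref{le:cdt} applies. The \emph{support} $\supp(G)$ is the number
of triangulations containing $G$. We write $S-p$ and $G-p$ for the result of
deleting the point $p$, together with its edges.

A set is \emph{triangular} if $h=3$. Adding to $S$ the vertices of an enclosing
triangle gives a triangular set $S^+$ with $N$ interior points. Triangulations and
spanning trees of $S$ extend injectively to those of $S^+$. Since the three new
hull edges can be added freely to any graph on $S$, \eqref{eq:ZH} also gives
\begin{equation}\label{eq:plus}
Z_S(x)\le(1+x)^{-3}Z_{S^+}(x)=(1+x)^{3N}H_{S^+}(t).
\end{equation}

\paragraph{Separable edges.}
As in~\cite{SSW11,HSSSTW}, an edge of a triangulation is \emph{separable at} an
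interior endpoint $p$ if the two angles next to it at $p$ add up to more than
$\pi$. We recall three elementary facts (see~\cite{HNU}).
\begin{enumerate}
\item[(i)] At a vertex of degree $3$, all three edges are separable.
\item[(ii)] At a vertex of larger degree, at most two edges are separable, and two
such edges are consecutive.
\item[(iii)] A flippable edge is separable at neither endpoint. Every other
interior edge is separable at exactly one endpoint.
\end{enumerate}

\section{The number of Lawson edges}\label{sec:lawson}

We first prove an inequality for a single triangulation. It has a correction term
that changes sign under a flip, and so nearly cancels when we average. The argument
extends the one by which Sharir and Welzl~\cite{SW} (see also~\cite{SSW11}) bound
the expected number of vertices of degree~$3$ from above.

A corner of a triangle of $T$ is \emph{marked} if its vertex $p$ is interior and
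both of its edges are separable at $p$. The third edge of the triangle is the
\emph{base} of the corner. Let $a(T,e)\in\{0,1,2\}$ be the number of marked corners
with base $e$. If flipping $e$ produces the triangulation $T'$ and the edge $e'$,
put
\[
\delta(T,e)=a(T,e)-a(T',e').
\]
Then $|\delta(T,e)|\le2$ and $\delta(T',e')=-\delta(T,e)$.

\begin{lemma}\label{le:single}
Every triangulation $T$ of $S$ satisfies
\[
\sum_{e\text{ flippable}}\Big(1+\frac{\delta(T,e)}4\Big)\ \ge\ \frac{3N}4-3 .
\]
\end{lemma}

\begin{proof}
Let $n_i$ be the number of interior vertices with exactly $i$ separable edges, so
that $n=n_0+n_1+n_2+n_3$. There are $3n+h-3$ interior edges, and by (iii),
\begin{equation}\label{eq:flip}
\flip(T)=3n+h-3-(n_1+2n_2+3n_3)=N-3-n_3+n_1+2n_0 .
\end{equation}
Let $A$ and $B$ be the sums of $a(T,e)$ and of $a(T',e')$ over the flippable edges
$e$ of $T$. Let $C$ be the number of marked corners whose base is a non-flippable
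interior edge. By (i) and (ii) there are $3n_3+n_2$ marked corners, and at most $h$
of them have a hull edge as base. Therefore
\begin{equation}\label{eq:corners}
3n_3+n_2\le h+A+C .
\end{equation}

We bound $B+C$ by handing out that many tokens to interior vertices. Call an angle
of $T$ at $q$ \emph{mixed} if exactly one of its two edges is separable at $q$.

Consider a marked corner counted by $C$, at the vertex $p$ of a triangle $pqy$,
where the base $qy$ is separable at $q$. We give a token to $q$. The edge $qp$ is
separable at $p$, so by (iii) it is non-flippable and is not separable at $q$. Thus
the angle $pqy$ is mixed, and we place the token in it.

A corner counted by $B$ lies at an endpoint $q$ of a flippable edge $e$ of $T$. We
give a token to $q$. Let $f,g$ be the edges next to $e$ around $q$; both are
separable at $q$ in $T'$. Suppose that $q$ has some separable edge in $T$. We claim
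that $f$ or $g$ is then separable at $q$ in $T$. Otherwise a third edge is
separable in $T$ and remains so in $T'$. By (ii), $q$ has degree $3$ in $T'$, and
hence degree $4$ in $T$. But then the angles next to $f$ and those next to $g$ are
all four angles at $q$, so one of the two pairs adds up to more than $\pi$. This
contradiction proves the claim, and we place the token in a mixed angle next
to~$e$.

A mixed angle holds at most one token. Indeed, its non-separable edge determines
the kind of the token, according to whether it is flippable, and the angle then
determines the corner that the token came from. A vertex with one or two separable
edges has two mixed angles, and a vertex of degree $3$ has none.

It remains to consider a vertex $q$ with no separable edge, which receives only
tokens counted by $B$. For such a token, let $f$ be the clockwise neighbor of $e$.
As $f$ is separable in $T'$, the three consecutive angles of $T$ that are next to
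$e$ or $f$ add up to more than $\pi$. Distinct tokens give distinct triples of
angles. The sum over all consecutive triples at $q$ is $6\pi$, so $q$ receives at
most five tokens. Altogether,
\[
B+C\le2n_2+2n_1+5n_0 .
\]
Combining this with \eqref{eq:corners}, and substituting $n_2=n-n_0-n_1-n_3$, we
get
\[
4n_3\le N+(A-B)+n_1+4n_0 .
\]
Now \eqref{eq:flip} yields
$\flip(T)+\frac14(A-B)\ge\frac34N-3+\frac34n_1+n_0$, which implies the lemma.
\end{proof}

\noindent\textbf{Remark.}
Summing over all triangulations cancels the terms $\delta(T,e)$. Hence a uniformly
random triangulation has at least $3N/4-3$ flippable edges in expectation.

\begin{proof}[Proof of Lemma~\ref{le:main}]
Draw a $t$-random graph $G$, and then a triangulation $T\supseteq G$ uniformly at
random. Each pair $G\subseteq T$ has probability
\[
\omega(G)=\frac{x^{|G|}}{Z_S(x)\,\supp(G)} .
\]
Consider the triples $(G,T,e)$ with $G\subseteq T$ and $e\in T\setminus G$. For
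such a triple put $r=\supp(G)/\supp(G+e)\ge1$, so that $\omega(G+e)=xr\,\omega(G)$.
Separating the cases where $e$ is absent from and present in the random graph, we
obtain, for any function $\varphi$,
\begin{equation}\label{eq:triples}
\E\sum_{e\in T}\varphi(T,e)=\sum_{(G,T,e)}\omega(G)(1+xr)\,\varphi(T,e),
\qquad \E|G|=\sum_{(G,T,e)}\omega(G)\,xr .
\end{equation}
Taking $\varphi=1$ and using $x(1-t)=t$ gives
$\E|G|-tM=t\sum\omega(G)(r-1)$. By \eqref{eq:lambda},
\begin{equation}\label{eq:gain}
\lambda_S(t)=x\sum_{(G,T,e)}\omega(G)(r-1).
\end{equation}

Next let $\varphi(T,e)=1+\delta(T,e)/4$ for flippable $e$, and $\varphi(T,e)=0$
otherwise. By Lemma~\ref{le:single}, the first sum in \eqref{eq:triples} is at
least $3N/4-3$. Flipping matches the triples with flippable $e$ into pairs
$(G,T,e)$, $(G,T',e')$. Let $r,r'$ be the two ratios of a pair, and put
$u=r+r'-2$. The edges $e$ and $e'$ cross, so no triangulation contains both, and
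$1/r+1/r'\le1$. Equivalently, $(r-1)(r'-1)\ge1$, and so $(r-r')^2\le u^2-4$. The
pair therefore contributes $\omega(G)$ times
\begin{align*}
2+x(r+r')+\frac{x\,\delta(T,e)}4(r-r')
&\le xu+2(1+x)+\frac x2\sqrt{u^2-4}\\
&\le xu+u\sqrt{(1+x)^2+x^2/4}
\ =\ xu\Big(1+\sqrt{1/t^2+1/4}\Big),
\end{align*}
where the second step is the Cauchy--Schwarz inequality. All terms of
\eqref{eq:gain} are non-negative, so the sum of $xu\,\omega(G)$ over the pairs is
at most $\lambda_S(t)$. We conclude that
$3N/4-3\le\lambda_S(t)\big(1+\sqrt{1/t^2+1/4}\big)$, as required.
\end{proof}

\section{Applications of Lawson edges to graph counting}\label{sec:apps}

\subsection{The ratio between plane graphs and triangulations}

By \eqref{eq:lambda}, $\lambda_S(t)/t$ is the derivative of $\ln H_S(t)$.
Integrating Lemma~\ref{le:main} from $t$ to $1$ gives
\begin{equation}\label{eq:int}
H_S(t)\le e^{-(3N/4-3)I(t)}\,\tr(S),
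\qquad I(t)=\int_t^1\frac{du}{u+\sqrt{1+u^2/4}} .
\end{equation}
An antiderivative of the integrand is
$\frac43\ln\big(u+\sqrt{1+u^2/4}\big)-\frac23\operatorname{arsinh}(u/2)$. It gives
$I(1/2)=0.2771\ldots$ and $I(3/10)=0.4182\ldots$

\begin{theorem}\label{th:ratio}
If $S$ is a set of $N\ge3$ points in general position with $h$ hull vertices, then
\[
\pg(S)<\frac{6.5^N}{2^h}\cdot\tr(S).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ZH} and \eqref{eq:int},
\[
\pg(S)=2^{3N-h-3}H_S(1/2)\le
\frac{e^{3I(1/2)}}{8}\cdot\frac{\big(8e^{-3I(1/2)/4}\big)^N}{2^h}\cdot\tr(S).
\]
The first factor is smaller than $1$, and $8e^{-3I(1/2)/4}<6.499$.
\end{proof}

For $h>N/2$, Hoffmann et al.~\cite{HSSSTW} also have the ratio $8^N(3/8)^h$, which
remains the better one when $h$ exceeds about $0.72N$.

For a lower bound, take the well-known \emph{single chain} (see, e.g.,
\cite{SS11,CSSZ}). It consists of $N-1$ points on a concave arc and one point high
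above them, whose $N-1$ edges cross no other segment. A set of $m$ points in convex
position has $\Theta(m^{-3/2}(6+4\sqrt2)^m)$ plane graphs and $\Theta(m^{-3/2}4^m)$
triangulations~\cite{FN}. The extra point multiplies the first count by $2^{N-1}$
and leaves the second unchanged. Hence $\pg(S)/\tr(S)=\Theta((3+2\sqrt2)^N)$ for
this set.

\subsection{The number of triangulations}\label{ssec:tr}

We use the vertex charges and the flip-trees of~\cite{SW,SS11}, which build
on~\cite{SaSe}. The new step is to prune the flip-tree at the Lawson edges. Below,
a \emph{subtree} of a rooted tree always contains the root, and $|\sigma|$ is the
number of edges of the subtree $\sigma$. A rooted tree is \emph{admissible} if the
root has at most three children and every other node has at most two.

\begin{lemma}\label{le:fiber}
Let $p$ be an interior point of $S$, and let $T'$ be a triangulation of $S-p$.
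There is an admissible tree $\tau$ whose subtrees $\sigma$ are in bijection with
the triangulations $T$ of $S$ satisfying $D(T-p)=T'$. Under this bijection, $p$ has
degree $|\sigma|+3$ in $T$.
\end{lemma}

\begin{proof}
The nodes of $\tau$ are triangles of $T'$, and the root is the triangle containing
$p$. The \emph{outer edges} of the root are its three edges. Those of any other
node are the two edges that it does not share with its parent. Let $ab$ be an outer
edge of a node. The triangle $abc$ on the other side of $ab$ becomes a child of
that node if it exists, $ab$ is not a Lawson edge of $T'$, and $c$ lies in the
convex wedge $apb$.

By induction, such a child lies in the part of the wedge $apb$ beyond $ab$, and the
wedges of its two outer edges partition the wedge $apb$. So all nodes are distinct
triangles, and the union of the triangles of a subtree $\sigma$ is a polygon with
$|\sigma|+3$ vertices that is star-shaped from $p$. Delete the $|\sigma|$ diagonals
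of this polygon from $T'$, and join $p$ to all its vertices. This gives a
triangulation $T$ of $S$. No Lawson edge of $T'$ was deleted, so $D(T-p)=T'$.
Different subtrees give different polygons, and hence different triangulations.

Conversely, suppose that $D(T-p)=T'$, and let $P$ be the union of the triangles of
$T$ at $p$. Then $T'$ arises from $T-p$ by triangulating $P$ with diagonals that
are not Lawson edges of $T'$. Root the dual tree of this triangulation of $P$ at
the triangle containing $p$. If a triangle $abc$ shares the edge $ab$ with its
parent, then $ab$ separates $p$ from $c$ within $P$. The segment $pc$ lies in $P$,
so it crosses $ab$, and $c$ is in the wedge $apb$. Thus the dual tree is a subtree
of $\tau$, and the construction above recovers $T$ from it.
\end{proof}

\begin{lemma}\label{le:tree}
Every admissible tree satisfies $\sum_\sigma(4.1-|\sigma|)\le30$, where the sum is
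over its subtrees.
\end{lemma}

\begin{proof}
A \emph{branch} is either empty, or is an edge with two branches attached to its
lower end. An admissible tree consists of three branches attached to the root. The
\emph{type} of a branch is the pair $(z,\mu)$, where $z$ is the number of its
subtrees, including the one with no edges, and $\mu$ is their average number of
edges. The empty branch has type $(1,0)$. A branch built from branches of types
$(z',\mu')$ and $(z'',\mu'')$ has
\[
z=1+y,\qquad \mu=\frac{y}{1+y}(1+\mu'+\mu''),\qquad\text{where } y=z'z''.
\]
Since the three branches at the root are chosen from independently, the sum in the
lemma is
\begin{equation}\label{eq:three}
z_1z_2z_3\,(4.1-\mu_1-\mu_2-\mu_3).
\end{equation}

Call the types $(1,0)$, $(2,\frac12)$, $(3,1)$, and $(5,\frac85)$ \emph{special}.
Each of them has $ze^{-\mu}\le2/\sqrt e$. We show by induction that all other types
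have $ze^{-\mu}<0.9$. The other types with $z\le6$ are $(4,\frac32)$, $(5,2)$,
$(6,\frac{13}6)$, and $(6,\frac52)$, and they satisfy this bound. Let $y\ge6$. By
induction $ye^{-\mu'-\mu''}\le4/e$, that is, $1+\mu'+\mu''\ge\ln(e^2y/4)$. Hence
\[
\ln z-\mu\le g(y):=\ln(1+y)-\frac{y}{1+y}\ln\frac{e^2y}4 .
\]
We have $g'(y)=-\ln(e^2y/4)/(1+y)^2<0$ and $g(6)<-0.115<\ln0.9$, which completes
the induction.

For all real $m$ we have $e^m(4.1-m)\le e^{3.1}$. So if one of the three branches
is not special, then \eqref{eq:three} is at most
$0.9\cdot(4/e)\cdot e^{3.1}<29.4$. If all three are special, order them so that
$z_1\ge z_2\ge z_3$. The values of \eqref{eq:three} are then as follows.
\[
\begin{array}{c|cccccccccc}
(z_2,z_3)&(1,1)&(2,1)&(2,2)&(3,1)&(3,2)&(3,3)&(5,1)&(5,2)&(5,3)&(5,5)\\ \hline
z_1=1&4.1\\
z_1=2&7.2&12.4&20.8\\
z_1=3&9.3&15.6&25.2&18.9&28.8&29.7\\
z_1=5&12.5&20&30&22.5&30&22.5&22.5&20&-7.5&-87.5
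\end{array}
\]
None of them exceeds $30$.
\end{proof}

\begin{theorem}\label{th:tr}
A triangular set with $n$ interior points has at most $(300/11)^n$ triangulations.
Consequently, $\tr(N)\le(300/11)^N<27.28^N$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In any triangulation, the
degrees of the interior points add up to at most $2(3n+3)-6=6n$. Grouping the
triangulations $T$ by $D(T-p)$ and applying Lemmas~\ref{le:fiber}
and~\ref{le:tree}, we get
\[
1.1\,n\cdot\tr(S)\le\sum_{p}\sum_T\big(7.1-\deg_T(p)\big)
\le30\sum_p\tr(S-p)\le30\,n\Big(\frac{300}{11}\Big)^{n-1},
\]
where $p$ ranges over the interior points. This proves the first assertion, and
the second follows by passing from $S$ to $S^+$.
\end{proof}

Sharir, Sheffer, and Welzl~\cite{SSW13} proved that $S$ has
$O(1.8181^N)\cdot\tr(S)$ plane spanning cycles. With Theorem~\ref{th:tr}, their
bound $O(54.55^N)$ on the number of such cycles becomes $O(49.59^N)$.

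\subsection{The number of plane graphs}\label{ssec:pg}

We bound $H_S(t)$ by a dichotomy. If $\lambda_S(t)$ is large, then $H_S(t)$ is much
smaller than $\tr(S)$. If it is small, then some point sees few others on average,
and deleting it costs little. A dichotomy of this kind, in terms of the number of
edges, was introduced by Sharir and Sheffer~\cite{SS13}. The idea of toggling the
three edges of a triangle around the deleted point also appears there.

Let $S$ be triangular, with $n\ge1$ interior points. For an interior point $p$ and
a plane graph $G$, let $k_p+3$ be the number of points $q$ such that the segment
$pq$ crosses no edge of $G-p$. We say that $p$ \emph{sees} these points. Note that
$k_p$ depends only on $G-p$.

\begin{lemma}\label{le:delete}
Let $0<t<t'\le1$, let $\lambda=\lambda_S(t)$, and let $G$ be $t$-random. Then:
\begin{enumerate}
\item[(a)] $H_S(t)\le(t/t')^{\lambda}H_S(t')$.
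\item[(b)] Some interior point $p$ has $\E k_p\le3+2\lambda/(xn)$.
\item[(c)] Every interior point $p$ has $H_S(t)\le(1+x)^{\E k_p}H_{S-p}(t)$.
\item[(d)] If $t=1/2$, every interior point $p$ has
$(6.25-\E k_p)\,H_S(t)\le23.2\,H_{S-p}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Jensen's inequality,
$H_S(t')/H_S(t)=\E(t'/t)^{\ell(D(G))}\ge(t'/t)^\lambda$.

(b) Given $G-p$, each of the $k_p+3$ possible edges at $p$ is present with
probability $t$. Each hull edge is also present with probability $t$. Summing the
degrees of the interior points and using \eqref{eq:lambda} with $M=3n+3$, we get
\[
t\sum_p(\E k_p+3)\le2(\E|G|-3t)=6tn+2(1-t)\lambda .
\]
Dividing by $tn$ gives the claim.

(c) A plane graph $G'$ on $S-p$ equals $G-p$ with probability
$x^{|G'|}(1+x)^{k_p+3}/Z_S(x)$. By \eqref{eq:ZH} and Jensen's inequality,
\[
\frac{H_{S-p}(t)}{H_S(t)}=\frac{(1+x)^3Z_{S-p}(x)}{Z_S(x)}
=\E(1+x)^{-k_p}\ge(1+x)^{-\E k_p}.
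\]

(d) Here $x=1$. The formula for the distribution of $G-p$ gives
\[
(6.25-\E k_p)\,\pg(S)=8\sum_{G'}2^{k_p}(6.25-k_p).
\]
By \eqref{eq:ZH}, it suffices to show that $2^{k_p}(6.25-k_p)$ is at most $23.2$ on
average over the plane graphs $G'$ on $S-p$. Fix $D(G')$, let $\Delta$ be its
triangle containing $p$, and fix all of $G'$ except for the three edges of
$\Delta$. Within this class of graphs, the Lawson edges of $\Delta$ are present,
and its other edges are present independently with probability $1/2$.

The point $p$ sees the three vertices of $\Delta$, and a segment from $p$ to any
other point crosses exactly one edge of $\Delta$. Let $j_i$ be the number of points
seen through the $i$th edge when it is absent, with $j_i=0$ for a Lawson edge. Then
$k_p$ is distributed as $j_1\xi_1+j_2\xi_2+j_3\xi_3$, where the $\xi_i$ are
independent fair bits. The average over the class is therefore
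\[
\prod_{i=1}^3\frac{1+2^{j_i}}2\cdot
\Big(6.25-\sum_{i=1}^3\frac{j_i2^{j_i}}{1+2^{j_i}}\Big).
\]
The function $j2^j/(1+2^j)$ is increasing. For $j_1\ge j_2\ge j_3$, the average is
positive only in the following cases, where the values are rounded up.
\[
\begin{array}{c|ccccccc}
(j_2,j_3)\ \backslash\ j_1&0&1&2&3&4&5&6\\ \hline
(0,0)&6.3&8.4&11.7&16.2&21.2&23.2&11.2\\
(1,0)&&11.1&15.0&19.7&23.2&18.2\\
(1,1)&&14.4&18.7&22.8&22.1&2.6\\
(2,0)&&&19.1&22.4&18.9\\
(2,1)&&&22.4&22.3&7.0\\
(2,2)&&&22.7&10.8\\
(3,0)&&&&18.6\\
(3,1)&&&&7.6
\end{array}
\]
The largest value is $23.1875$, attained at $(4,1,0)$.
\end{proof}

\begin{lemma}\label{le:H}
A triangular set $S$ with $n$ interior points satisfies $H_S(1/2)\le15.08^n$ and
$H_S(1/6)\le6.68^n$.
\end{lemma}

\begin{proof}
Both bounds hold for $n=0$, and we prove each by induction, using the four parts of
Lemma~\ref{le:delete}.

Let $t=1/2$. If $\lambda_S(t)\ge0.855n$, then (a) with $t'=1$ and
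Theorem~\ref{th:tr} give
\[
H_S(t)\le\big(2^{-0.855}\cdot300/11\big)^n<15.08^n .
\]
Otherwise (b) provides a point $p$ with $\E k_p\le4.71$. By (d),
$H_S(t)\le(23.2/1.54)H_{S-p}(t)<15.08\,H_{S-p}(t)$.

Let $t=1/6$, so that $x=1/5$. If $\lambda_S(t)\ge0.7415n$, then (a) with $t'=1/2$
gives
\[
H_S(t)\le\big(3^{-0.7415}\cdot15.08\big)^n<6.68^n .
\]
Otherwise (b) and (c) give
$H_S(t)\le1.2^{10.415}H_{S-p}(t)<6.68\,H_{S-p}(t)$ for some $p$.
\end{proof}

\begin{theorem}\label{th:pg}
$\pg(N)\le120.64^N$.
\end{theorem}

\begin{proof}
By \eqref{eq:plus} and Lemma~\ref{le:H},
$\pg(S)=Z_S(1)\le8^NH_{S^+}(1/2)\le(8\cdot15.08)^N$.
\end{proof}

\subsection{The number of spanning trees and forests}

\paragraph{Spanning trees.}
Like~\cite{HSSSTW}, we contract edges and bound the number of spanning trees by a
product of degrees. In our case the contracted edges are the Lawson edges.

\begin{theorem}\label{th:st}
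Every set $S$ of $N$ points in general position satisfies
$\st(S)=O(4.42^N)\cdot\tr(S)$. Moreover, $\st(N)=O(53.25^N)$.
\end{theorem}

\begin{proof}
Fix a triangulation $T$ and put $\ell=\ell(T)$. The spanning trees $G$ with
$D(G)=T$ are the spanning trees of $T$ that contain all its Lawson edges. If there
are any, contracting the Lawson edges leaves a multigraph with $N-\ell$ vertices
and at most $3N-\ell$ edges, and we have to count its spanning trees. Such a tree
is determined by the edge leading from each non-root vertex towards a fixed root.
For $c\ge e$ and any degree $d\ge0$ we have $\max\{1,d\}\le c\,e^{d/c-1}$. So the
number of trees is at most $(c/e)^{N-\ell}e^{(6N-2\ell)/c}$. Summing over $T$ gives
\[
\st(S)\le\big(c\,e^{6/c-1}\big)^N H_S\big(e^{1-2/c}/c\big).
\]
The polynomial $H_S$ is non-decreasing on $[0,1]$. For $c=6.8$ its argument is
below $3/10$, and $c\,e^{6/c-1}<6.046$. Since $e^{-3I(3/10)/4}<0.7308$, the first
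bound follows from \eqref{eq:int}. For $c=14.2$ the argument is below $1/6$, and
$c\,e^{6/c-1}<7.971$. Applying the inequality to $S^+$ and using Lemma~\ref{le:H},
we get the second bound, because $7.971\cdot6.68<53.25$.
\end{proof}

\paragraph{Forests.}
Here we only use the fact that a forest has at most $N$ edges.

\begin{theorem}\label{th:f}
Every set $S$ of $N$ points in general position satisfies
$\fr(S)=O(4.98^N)\cdot\tr(S)$. Moreover, $\fr(N)\le57.72^N$. Both bounds hold for
the family of all plane graphs with at most $N$ edges.
\end{theorem}

\begin{proof}
For $x\le1$, the size of this family is at most $x^{-N}Z_S(x)$. For $x=3/7$ we have
$t=3/10$, and \eqref{eq:ZH} and \eqref{eq:int} give the ratio
$O\big((0.7308\cdot1000/147)^N\big)=O(4.98^N)$. For $x=1/5$, \eqref{eq:plus} and
Lemma~\ref{le:H} give the bound $(5\cdot1.2^3\cdot6.68)^N<57.72^N$.
\end{proof}

\section{Conclusion}

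We have used the polynomial $H_S$ to improve both the ratios and the absolute
bounds for several families of plane graphs. The main question left open is whether
the single chain is extremal, that is, whether
$\pg(S)\le(3+2\sqrt2)^{N+o(N)}\,\tr(S)$ for every $S$. We have neither a proof nor a
counterexample. The inequality would follow from the estimate
$\lambda_S(t)\ge N\sqrt t/(1+\sqrt t)-o(N)$ for $1/2\le t<1$. Our proof of
Lemma~\ref{le:main} accounts only for single flips, and we expect that a sharp
bound must also use segments that cross several edges of a triangulation.

The absolute bounds remain far from the known constructions, which give
$\tr(N)=\Omega(9.08^N)$~\cite{RuWe} and $\pg(N)=\Omega(42.11^N)$~\cite{HPS}. The
base $300/11$ cannot be lowered by changing the constant $4.1$ in
Lemma~\ref{le:tree}. Indeed, take the two trees that attain equality there, with
$20$ and $30$ subtrees, in the proportion $3:8$. They have $300/11$ subtrees on
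average, and these subtrees have $3$ edges on average, which corresponds to degree
$6$. Further progress along these lines thus needs information beyond the average
degree.

\end{document}
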